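\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\reals}{\mathbb{R}}

\title{Aggregation One Agent at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal holding one sample of a random variable wants to pay Bayesian
agents for reports from which she can compute the prediction given by all of
their data. For conjugate priors, Frongillo, Chen, and Kash proved that she
can do so exactly when an agent's predictive distribution determines his
hyperparameters up to equivalence. We give a simpler proof, which treats both
directions and any number of agents together and does not compute with
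hyperparameters. It rests on the fact that the data consistent with a list of
beliefs form a product set. The same proof applies to priors that are not
conjugate. We also shorten the analysis of their two-sample mechanism.
\end{abstract}

\section{Introduction}

Suppose that an ecologist, Dana, asks Eli and Fay how many birds she will
count tomorrow. Each keeps a private notebook of past counts, and Dana wants
the forecast she would make after reading both. There is an obvious way for
her to fail. Eli might have either of two notebooks which give the same
forecast when read alone, but different forecasts when read together with
Fay's. No payment based on tomorrow's count gives him a reason to say which
one he has.

The main theorem of \citet{fck} says that, for conjugate priors, this is the
only obstacle. Their proof constructs an aggregator. It selects hyperparameters
that explain each report, adds them, and verifies by a calculation that the
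selection does not affect the answer. Necessity is argued separately, through
a revelation lemma.

We show that neither the selection nor the calculation is needed. Once the
agents' beliefs are known, the remaining possibilities for their data form a
product set, which we call a \emph{box}. Aggregation is possible exactly when
the desired forecast is constant on every box. Constancy on a box can be
checked one coordinate at a time, and that check is the condition in the
theorem.

Conjugacy plays no part in this argument, so we also obtain the
characterization for other priors. Finally, for categorical data, where one
sample is not enough, we verify the two-sample mechanism of \citet{fck}
without using the variance of the Dirichlet distribution.

\subsection{Related Work}

The closest work is \citet{fck}, which generalizes the Normal model of
\citet{fang}. Our Theorems~\ref{thm:main} and~\ref{thm:two} are Theorems~2
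and~4 in its arXiv version, and we know of no other proof of the former. The
original proof is elementary, and two observations that we use are already in
it: reports depend only on beliefs, and agents' data can be exchanged in turn.
Our contribution is to show that these suffice without the construction built
around them.

The principle we apply is an old one. That the inputs consistent with given
messages form a product set is the rectangle property of communication
complexity \citep{yao,kn}. In algebraic terms, condition~\eqref{eq:U} below
says that having the same belief is a congruence for multiset addition. The
third homomorphism theorem for lists \citep{gibbons} is a related criterion
for when summaries of data can be merged.

For elicitation we use proper scoring rules \citep{brier,gr}. \citet{achl}
show that a statistical experiment on a standard Borel space can elicit
precisely an agent's predictive distribution of its outcome, which is the
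single-agent counterpart of the first step of our proof. Scoring against
several samples is studied by \citet{multi}, and aggregation with richer
queries by \citet{fmnw}. Our proof of the main theorem invokes none of these
results.

\section{Model and Background}

We use the model of \citet{fck}, with a fixed number $m\ge2$ of agents. (With
one agent there is nothing to aggregate.)

\subsection{Beliefs of Agents}

A parameter $\theta$ is drawn from a commonly known prior. Given $\theta$, all
samples are independent with density $p(x|\theta)$ on an outcome space $\X$.
Densities are taken with respect to an arbitrary fixed measure $dx$, and
$\Delta_\X$ is the set of distributions that have one. We fix one
finite-valued density for each distribution and denote both by the same letter.

Agent $i$ privately sees a finite multiset $X_i$ of samples, possibly empty,
whose size is also private. We call $(X_1,\dots,X_m)$ a \emph{profile}. After
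seeing $X$, an agent's \emph{belief} about a new sample is the posterior
predictive distribution (PPD)
\[
  F(X)=\int p(\,\cdot\,|\theta)\,p(\theta|X)\,d\theta\ \in\ \Delta_\X .
\]

\subsection{Elicitation and Scoring Rules}

A \emph{mechanism} is a function $S:\R\times\X\to\reals$. It pays $S(r,x)$ for
the report $r$ when the principal's own sample is $x$. An agent with belief
$p$ reports a maximizer of $\E_{x\sim p}S(r,x)$. As in \citet{fck}, his choice
among maximizers depends only on $p$.\footnote{One could instead require
aggregation to succeed for every choice of maximizers.
Theorem~\ref{thm:main} is unchanged: this requirement is stronger, and the
mechanism~\eqref{eq:score} has no ties.}

A mechanism with $\R=\Delta_\X$ is \emph{strictly proper} if the unique
maximizer is always $p$. Any such rule will serve. The original proof takes
the logarithmic rule, which needs an integrability assumption when $\X$ is
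infinite. A rule that needs none is
\begin{equation}\label{eq:score}
  S(q,x)=-\frac1{(1+q(x))^2}-\int\frac{q(y)^2}{(1+q(y))^2}\,dy .
\end{equation}
It takes values in $[-2,0]$, since $q^2/(1+q)^2\le q$. It is strictly proper
because
\[
  -\E_{x\sim p}S(q,x)=\int\frac{p+q^2}{(1+q)^2}
  =\int\frac{p}{1+p}+\int\frac{(p-q)^2}{(1+p)(1+q)^2},
\]
where the first term on the right is finite and free of $q$, and the second is
positive unless $q=p$. This is the Brier score for distinguishing the sample
from the reference measure, a device familiar from noise-contrastive
estimation and least-squares adversarial training \citep{nce,lsgan}.

\subsection{Aggregation}

The principal's target is the \emph{global PPD}
$F(X_1\uplus\dots\uplus X_m)$, where $\uplus$ is multiset addition.

\begin{definition}
A mechanism \emph{achieves optimal aggregation} if there is a function
$g:\R^m\to\Delta_\X$ that, at every profile, maps the agents' reports to the
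global PPD.
\end{definition}

\subsection{Conjugate Priors}

A family of priors $p(\theta|\nu,n)$ is \emph{conjugate}, with statistic
$\phi:\X\to\reals^k$, if Bayes' rule on any sample $x$ takes the
hyperparameters $(\nu,n)$ to $(\nu+\phi(x),n+1)$. Write $p(\,\cdot\,|\nu,n)$
for the PPD at $(\nu,n)$, and $p(\,\cdot\,|\nu,n,Z)$ for the PPD after further
samples $Z$. Starting from $(\nu_0,n_0)$, the data $X$ lead to the
hyperparameters $h(X)=(\nu_0+\sum_{x\in X}\phi(x),\,n_0+|X|)$, so
\begin{equation}\label{eq:dict}
  p(\,\cdot\,|h(X))=F(X)
  \qquad\text{and}\qquad
  p(\,\cdot\,|h(X),Z)=F(X\uplus Z).
\end{equation}

\section{The One-Sample Characterization}

We first state the theorem in its original terms.

\begin{definition}
The \emph{reachable} hyperparameters are those of the form $h(X)$. We write
$(\nu,n)\equiv(\nu',n')$ if $p(\,\cdot\,|\nu,n,Z)=p(\,\cdot\,|\nu',n',Z)$ for
every finite multiset $Z$, including the empty one.
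\end{definition}

\begin{theorem}[\citealp{fck}]\label{thm:main}
Fix a family $\{p(x|\theta)\}$ and a conjugate prior $p(\theta|\nu_0,n_0)$.
Some mechanism achieves optimal aggregation if and only if any two reachable
pairs with $p(\,\cdot\,|\nu,n)=p(\,\cdot\,|\nu',n')$ satisfy
$(\nu,n)\equiv(\nu',n')$.
\end{theorem}

\begin{proof}
By~\eqref{eq:dict}, the condition reads
\begin{equation}\label{eq:U}
  F(X)=F(X')\ \Longrightarrow\ F(X\uplus Z)=F(X'\uplus Z)
  \qquad\text{for all }X,X',Z.
\end{equation}

The profiles at which the agents hold given beliefs $p_1,\dots,p_m$ form a
\emph{box} $F^{-1}(p_1)\times\dots\times F^{-1}(p_m)$. Under any mechanism the
reports are constant on each box, and under a strictly proper one they
identify the box. So optimal aggregation is possible if and only if the global
PPD is constant on each box.

Any two points of a box are joined, inside the box, by changing one coordinate
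at a time. So the global PPD is constant on each box if and only if no such
change alters it. Such a change replaces one agent's data $X$ by any $X'$ with
$F(X')=F(X)$, and takes the global PPD from $F(X\uplus Z)$ to $F(X'\uplus Z)$,
where $Z$ is the pooled data of the others. Since $m\ge2$, every $Z$ occurs,
and the requirement is exactly~\eqref{eq:U}.
\end{proof}

For comparison, the original proof of sufficiency selects representative
hyperparameters for each report and multisets that reach them, defines an
additive aggregator, and verifies it for two agents by a chain of nine
equalities. An induction on the number of agents is left to the reader. Here
$g$ is just the value of the global PPD on the reported box, so there are no
representatives whose choice must be shown harmless. The walk through the box
covers every $m$. Each step is an equivalence, so necessity needs no argument
of its own.

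Conjugacy was used only to rewrite the statement as~\eqref{eq:U}. The proof
therefore gives more.

\begin{corollary}\label{cor:general}
For any prior whose posterior is defined after every finite multiset of
samples, optimal aggregation is possible if and only if \eqref{eq:U} holds. In
particular, it is possible whenever the PPD determines the posterior on
$\theta$.
\end{corollary}

\begin{proof}
The last two paragraphs of the preceding proof give the first claim. For the
second, equal posteriors remain equal after updating on the same data $Z$.
\end{proof}

This contains Corollary~3 of \citet{fck}, in which the prior is conjugate and
$(\nu,n)\mapsto p(\,\cdot\,|\nu,n)$ is injective. It also covers the following
example, which they treat separately because its update is not additive.

\paragraph{Uniform}
Let samples be uniform on $[0,\theta]$, with Pareto prior
$n\nu^n\theta^{-n-1}$ on $\theta\ge\nu$, where $\nu,n>0$. A sample $x$ takes
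$(\nu,n)$ to $(\max(\nu,x),n+1)$. The PPD has density
\[
  \int_{\max(\nu,x)}^\infty n\nu^n\theta^{-n-2}\,d\theta
  =\frac{n}{n+1}\cdot\frac{\nu^n}{\max(\nu,x)^{n+1}},\qquad x\ge0 .
\]
Its flat part has length $\nu$ and mass $n/(n+1)$. Thus the PPD determines the
posterior, and Corollary~\ref{cor:general} applies.

\section{The Two-Sample Case}

Consider a coin whose bias has a uniform prior. After $s$ heads and $t$ tails,
an agent gives heads probability $(s+1)/(s+t+2)$. The data $\emptyset$ and
$\{H,T\}$ both yield $1/2$, but one more head takes them to $2/3$ and $3/5$.
So \eqref{eq:U} fails, and one sample is not enough.

A second sample suffices, for any finite number of outcomes. Let
$\X=\{1,\dots,K\}$ and $p(j|\theta)=\theta_j$, and let the prior be Dirichlet
with parameter $\alpha^0\in(0,\infty)^K$. We use only its standard prediction
rule, the P\'olya urn \citep{bm}: if $\alpha$ is $\alpha^0$ plus the vector of
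observed counts and $n=\sum_j\alpha_j$, then the PPD is $\alpha/n$. The
familiar computation of the chance that two draws from the urn agree replaces
the variance calculation in the original proof.

\begin{theorem}[\citealp{fck}]\label{thm:two}
In this model, suppose the principal has two samples $x_1,x_2$, independent
given $\theta$. Then the mechanism with reports $(p,b)\in\Delta_\X\times[0,1]$
and score
\[
  S(p,b,x_1,x_2)=\log p(x_1)+2b\,\mathbf 1\{x_1=x_2\}-b^2
\]
achieves optimal aggregation. (Here $\log0=-\infty$.)
\end{theorem}

\begin{proof}
The case $K=1$ is trivial, so let $K\ge2$. The logarithmic rule is strictly
proper on a finite set \citep{gr}, and $2bc-b^2$ is uniquely maximized at
$b=c$. An agent with parameter $\alpha$ therefore reports $p=\alpha/n$ and
$b=\Pr[x_1=x_2]$. Conditioning on $x_1$,
\[
  b=\sum_j p_j\,\frac{np_j+1}{n+1}=\|p\|_2^2+\frac{1-\|p\|_2^2}{n+1}.
\]
Every $p_j$ is positive, so $\|p\|_2^2<1$. Hence the report determines $n$,
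and with it $\alpha=np$. Having recovered each agent's parameter $\alpha^i$,
the principal normalizes $\alpha^0+\sum_i(\alpha^i-\alpha^0)$ to get the
global PPD.
\end{proof}

\section{Future Work}

Our proof of Theorem~\ref{thm:main} depends on the possible profiles forming a
product. Without that, checking one agent at a time is not enough. Suppose
that two agents are known to have seen seven flips of the coin above in total.
Neither agent's data can change alone without changing his belief, since his
number of flips is then fixed. Yet the profiles with (heads, tails) counts
$((3,3),(1,0))$ and $((0,0),(5,2))$ both give beliefs $(1/2,2/3)$, while their
global PPDs give heads probabilities $5/9$ and $2/3$. It would be useful to
have an equally simple criterion when the principal has side information of
this kind.

A separate question is which models satisfy~\eqref{eq:U}. \citet{fck}
conjecture an answer for exponential families, and our argument does not
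address that conjecture.

\begin{thebibliography}{99}

\bibitem[Azrieli et~al.(2025)]{achl}
Azrieli, Y.; Chambers, C.; Healy, P.~J.; and Lambert, N.~S. 2025.
Elicitability. arXiv:2510.00879.

\bibitem[Blackwell and MacQueen(1973)]{bm}
Blackwell, D., and MacQueen, J.~B. 1973.
Ferguson distributions via P\'olya urn schemes.
\emph{Annals of Statistics} 1(2):353--355.

\bibitem[Brier(1950)]{brier}
Brier, G.~W. 1950.
Verification of forecasts expressed in terms of probability.
\emph{Monthly Weather Review} 78(1):1--3.

\bibitem[Casalaina-Martin et~al.(2017)]{multi}
Casalaina-Martin, S.; Frongillo, R.; Morgan, T.; and Waggoner, B. 2017.
Multi-observation elicitation. In \emph{Proc.\ COLT}.

\bibitem[Fang et~al.(2007)]{fang}
Fang, F.; Stinchcombe, M.; and Whinston, A. 2007.
``Putting your money where your mouth is'': A betting platform for better
prediction. \emph{Review of Network Economics} 6(2).

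\bibitem[Frongillo, Chen, and Kash(2015)]{fck}
Frongillo, R.~M.; Chen, Y.; and Kash, I.~A. 2015.
Elicitation for aggregation. In \emph{Proc.\ AAAI}, 900--906. arXiv:1410.0375.

\bibitem[Frongillo et~al.(2025)]{fmnw}
Frongillo, R.; Monroe, M.; Neyman, E.; and Waggoner, B. 2025.
Robust forecast aggregation via additional queries. arXiv:2512.05271.

\bibitem[Gibbons(1996)]{gibbons}
Gibbons, J. 1996.
The third homomorphism theorem.
\emph{Journal of Functional Programming} 6(4):657--665.

\bibitem[Gneiting and Raftery(2007)]{gr}
Gneiting, T., and Raftery, A.~E. 2007.
Strictly proper scoring rules, prediction, and estimation.
\emph{Journal of the American Statistical Association} 102(477):359--378.

\bibitem[Gutmann and Hyv\"arinen(2010)]{nce}
Gutmann, M., and Hyv\"arinen, A. 2010.
Noise-contrastive estimation: A new estimation principle for unnormalized
statistical models. In \emph{Proc.\ AISTATS}.

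\bibitem[Kushilevitz and Nisan(1997)]{kn}
Kushilevitz, E., and Nisan, N. 1997.
\emph{Communication Complexity}. Cambridge University Press.

\bibitem[Mao et~al.(2017)]{lsgan}
Mao, X.; Li, Q.; Xie, H.; Lau, R.~Y.~K.; Wang, Z.; and Smolley, S.~P. 2017.
Least squares generative adversarial networks. In \emph{Proc.\ ICCV}.

\bibitem[Yao(1979)]{yao}
Yao, A.~C.-C. 1979.
Some complexity questions related to distributive computing.
In \emph{Proc.\ STOC}, 209--213.

\end{thebibliography}

\end{document}
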